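\documentclass[11pt,oneside]{amsart}
\usepackage[body={6in,9in}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On complete families of curves with decomposable Jacobians}
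\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask which ways of gluing two polarized abelian varieties yield a complete family of smooth curves.

In genus $3$ we give a full answer. Complete families of optimal degree $d$ covers of an elliptic curve exist exactly when $d\geq 5$. For $d=5$ the complementary surface has real multiplication by $\QQ(\sqrt5)$, and for $d\geq 6$ the general cover lies in a complete family.

In genus $4$ we construct complete families for all but finitely many polarization types, including $(n,n)$-decomposable Jacobians for every $n\geq 7$. We also show that no gluing of two abelian surfaces yields a complete surface in the moduli space of genus $4$ curves.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to find out when a curve with decomposable Jacobian can move in a complete family without degenerating and without losing the decomposition. We work over $\CC$. For a polarization type $\delta$, let $\sD_g(\delta)\subset\sM_g$ be the locus of smooth curves $X$ such that $\Jac(X)$ has an abelian subvariety on which the induced polarization is of type $\delta$. Thus $\sD_g(d)$ consists of the curves with an optimal map of degree $d$ to an elliptic curve, i.e., one that does not factor through a non-trivial isogeny. The locus $\sD_4(n,n)$ consists of the curves with $(n,n)$-decomposable Jacobian. For $n=2$ it is described by Bruin and Kulkarni \cite{BK}.

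These Jacobians arise by \emph{gluing} two polarized abelian varieties along a finite subgroup. A glued variety can be a Jacobian only if it is not a polarized product. Products occur along a divisor in the closure of $\sD_3(d)$, so the usual general position arguments do not produce complete families.

Complete families of smooth curves go back to Kodaira \cite{Kodaira}. Diaz \cite{Diaz} showed that they have at most $g-2$ moduli, and it is unknown whether $\sM_4$ contains a complete surface. Most explicit examples are branched covers of a fixed curve of genus at least $2$. The family of Gonz\'alez-Diez and Harvey \cite{GDH} is of this kind and lies in $\sD_4(2,2)$; see \cite{Stewart} for generalizations and \cite{GR} for recent work in genus $3$. Closest to our question is the work of Flapan. In \cite{Flapan1} she studies the monodromy of complete genus $3$ families whose Jacobians have no constant part. In \cite{Flapan2} she uses gluing to construct complete families of non-simple abelian varieties that are not polarized products, with applications in genus $4$. Here we prescribe the type of the gluing. In genus $3$ the outcome is the following trichotomy.

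\begin{theorem}\label{T:genus3}
Let $E$ be an elliptic curve and $d\geq2$. Let $\sD_3(d)_E\subset\sM_3$ be the locus of curves with an optimal map of degree $d$ to $E$.
\begin{enumerate}
\item If $d\leq 4$ then $\sD_3(d)$ contains no complete curve.
\item If $d=5$ then $\sD_3(d)_E$ contains complete curves. Along each of them, the abelian surface complementary to $E$ has real multiplication by $\QQ(\sqrt5)$.
\item If $d\geq 6$ then a general point of $\sD_3(d)_E$ lies on a complete curve in $\sD_3(d)_E$.
\end{enumerate}
\end{theorem}

In genus $4$ there are two shapes of decomposition. For two surfaces we prove the following.

\begin{theorem}\label{T:surfaces}
\hfill
\begin{enumerate}
\item The locus $\sD_4(d_1,d_2)$ contains a complete curve for all but finitely many types. This holds for $(n,n)$ with $n\geq7$, for $(1,d)$ with $d\geq6$, and for $(m,mk)$ with $m\geq2$ and $k\geq5$.
\item For $d\leq4$, the locus $\sD_4(1,d)$ contains no complete curve.
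\item There is no complete surface in $\sM_4$ along which the Jacobians contain an abelian surface.
\end{enumerate}
\end{theorem}

For an elliptic curve and a threefold we have a similar existence result.

\begin{theorem}\label{T:elliptic}
Let $E$ be an elliptic curve, and suppose that $d\geq4$ is even or that $d\geq13$. Then $\sM_4$ contains a complete curve of optimal degree $d$ covers of $E$. The locus $\sD_4(2)$ contains no complete curve.
\end{theorem}

\begin{corollary}
For $g=3,4$, all but finitely many of the loci $\sD_g(\delta)$, with $\delta$ of length at most $g/2$, contain a complete curve. For $n\geq7$, the largest dimension of a complete subvariety of $\sD_4(n,n)$ is exactly $1$.
\end{corollary}

\begin{remark}
These results do not settle whether $\sM_4$ contains a complete surface. They show that the general Jacobian on such a surface is simple or has a constant elliptic factor. We also leave finitely many types undecided in genus $4$. Among them are $(1,5)$, the types $(n,n)$ with $3\leq n\leq6$, and the odd elliptic degrees from $3$ to $11$.
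\end{remark}

The constructions rest on one observation: a polarization that is a sum of two ample classes is not principal on any non-zero abelian subvariety. In Section~\ref{S:hilbert} we find such polarizations on Hilbert modular varieties, using integer polynomials with all their roots in $(0,1)$. In Section~\ref{S:pencil} we combine Humbert surfaces with this property into Borcherds products of weight $0$. This gives pencils of surfaces that avoid the product locus, and it is here that the threshold $d=6$ appears. We prove the theorems in Sections~\ref{S:genus3} and~\ref{S:genus4}.

\section{Notation and preliminaries}

By a \emph{product} we always mean a product of two non-zero polarized abelian varieties. An abelian subvariety is \emph{principal} if it is non-zero and the induced polarization on it is principal. We write $K(L)$ for the kernel of a polarization $L$.

\subsection{Gluing}\label{S:gluing}
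Let $(A,L_A)$ and $(B,L_B)$ be polarized abelian varieties with an antisymplectic isomorphism $K(L_A)\to K(L_B)$. The quotient $J$ of $A\times B$ by its graph is principally polarized. It contains $A$ and $B$ as complementary subvarieties with the given polarizations, and $A\cap B=K(L_A)=K(L_B)$. Every pair of complementary subvarieties arises in this way; see \cite[Section~12.1]{BL}.

Suppose that $Y_1,Y_2$ are connected varieties carrying such families of $A$ and $B$, with quasi-finite moduli maps and with $K(L_A),K(L_B)$ trivialized. A fixed isomorphism then defines a \emph{gluing morphism}
\[\Phi\colon Y_1\times Y_2\to\sA_g.\]
It is quasi-finite, because an abelian variety has only countably many abelian subvarieties. The products form a closed subset of $\sA_g$.

Conversely, let $Z\subset\sM_g$ be irreducible and complete, and suppose that a very general point of $Z$ lies in $\sD_g(\delta)$. Then the same holds for the geometric generic point. Endomorphisms of abelian schemes extend over a normal base. Hence, over a smooth projective variety that is generically finite over $Z$, the Jacobian is glued from two abelian schemes, which we may equip with any level structure. An elliptic factor is necessarily constant, since the $j$-line is affine.

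\begin{lemma}\label{L:product}
Suppose that $\Hom(A,B)=0$ and that the glued variety $J$ is a product. Then there are polarized decompositions $A=A_1\times A_2$ and $B=B_1\times B_2$ with the following properties for $i=1,2$.
\begin{enumerate}
\item At least one of $A_i,B_i$ is non-zero.
\item The gluing identifies $K(L_A)\cap A_i$ with $K(L_B)\cap B_i$.
\end{enumerate}
In particular, $A$ is a product or $B$ has a principal subvariety.
\end{lemma}

\begin{proof}
Write $J=J_1\times J_2$ and let $e_1,e_2\in\End(J)$ be the corresponding symmetric idempotents. Since $J/A$ is isogenous to $B$ and $J/B$ is isogenous to $A$, every endomorphism of $J$ preserves $A$ and $B$. Put $A_i=e_iA$ and $B_i=e_iB$. Then $A_i+B_i=J_i$, and both groups in (2) equal $e_i(A\cap B)$. If $A_i=0$ then $B_i$ is non-zero and its polarization has trivial kernel.
\end{proof}

A principal subvariety of a polarized abelian variety splits off as a factor. So if $A$ or $B$ has one, then $J$ is a product.

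\subsection{Jacobians in dimensions $3$ and $4$}
The Torelli map is finite over the complement of the products in $\sA_g$. For $g\leq3$ it maps onto this complement \cite{OU}. For $g=4$ its image there is the zero locus of the Schottky form \cite{Igusa}, which is a section of an ample line bundle.

\begin{lemma}\label{L:torelli}
Let $g=3$ or $4$. Let $T$ be a projective variety of dimension $g-2$ with a finite morphism to $\sA_g$ whose image contains no product. Then this image contains the Jacobians of a complete curve in $\sM_g$.
\end{lemma}

\begin{proof}
For $g=3$ take the inverse image under the Torelli map. For $g=4$, first replace $T$ by a curve in the zero locus of the Schottky form.
\end{proof}

We often use that a projective variety has a hypersurface section that misses a given finite set and passes through a given point outside that set. Recall that the Baily--Borel compactification adds finitely many points to a Hilbert modular variety, and a set of dimension $1$ to a Siegel modular threefold.

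\subsection{Humbert surfaces and Borcherds products}
Let $\sA_{1,d}$ be the moduli space of abelian surfaces $(B,L)$ of type $(1,d)$. It is a quotient of the Siegel space $\fH_2$ of matrices $\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)$ by the paramodular group. For integers $a\geq0$ and $0<b\leq d$ with $b^2>4da$, we have the Humbert surface
\[\sH(a,b)=\{(B,L):\text{ there is }v\in\NS(B)\text{ with }v^2=2a\text{ and }v\cdot L=b\};\]
see \cite{GH,Kani}. If its \emph{discriminant} $b^2-4da$ is not a square, then its members have real multiplication by $\QQ(\sqrt{b^2-4da})$. The surface $\sH=\sH(0,1)$ is the image of $z=0$. It parametrizes the surfaces that contain an elliptic curve of degree $1$. For $d>1$ these are exactly the ones with a principal subvariety.

We use the following form of Borcherds' theorem, due to Gritsenko and Nikulin \cite[Theorem~2.1]{GN}. Put $q=e^{2\pi i\tau}$, $\zeta=e^{2\pi iz}$ and $s=e^{2\pi i\omega}$.

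\begin{theorem}\label{T:borcherds}
Let $\phi=\sum c(a,b)q^a\zeta^b$ be a weak Jacobi form of weight $0$ and index $d$ with integer coefficients. Then there is a meromorphic paramodular form $F_\phi$ of weight $c(0,0)/2$, with a multiplier system of finite order, whose divisor is
\[\sum_{a\geq0,\ 0<b\leq d,\ b^2>4da}c(a,b)Z(a,b).\]
Here $Z(a,b)$ is effective and its support is the inverse image of $\sH(a,b)$. If $c(0,b)=0$ for all $b$ then, near the cusp,
\[F_\phi=\prod_{j,l\geq1,\ b\in\ZZ}(1-q^j\zeta^bs^{dl})^{c(jl,b)}.\]
\end{theorem}

\section{Polarizations that are sums of two ample classes}\label{S:hilbert}

Let $f(x)=dx^h+a_{h-1}x^{h-1}+\cdots+a_0\in\ZZ[x]$, with $d>0$ and $h\geq2$, be irreducible over $\QQ$ with real roots $t_1<\cdots<t_h$. Let $K_f=\QQ[x]/(f)$. We set
\[M=\diag(1,\ldots,1,d),\qquad
N=\begin{pmatrix}0&1&&\\ &\ddots&\ddots&\\ &&0&1\\ -a_0&\cdots&-a_{h-2}&-a_{h-1}\end{pmatrix},\]
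so that $\det(xM-N)=f(x)$. On $\Lambda=\ZZ^h\oplus\ZZ^h$ we have the integral alternating forms
\[\psi\big((u,w),(u',w')\big)=u^TMw'-u'^TMw,\qquad
\psi_f\big((u,w),(u',w')\big)=u^TNw'-u'^TNw.\]
The equation $\psi_f=\psi(\alpha\,\cdot\,,\,\cdot\,)$ defines a self-adjoint endomorphism $\alpha$ of $\Lambda\otimes\QQ$ with $f(\alpha)=0$. Hence $\Lambda\otimes\RR$ is an orthogonal sum of $h$ planes, and $\psi_f=t_j\psi$ on the $j$-th one.

The complex structures that preserve these planes and make $\psi$ positive are parametrized by a product of $h$ upper half planes. Let $Y_f$ be its quotient by a torsion-free congruence subgroup of $\SL_2(K_f)$ that preserves $\Lambda$ and acts trivially modulo a sufficiently divisible integer. This is a Hilbert modular variety. It carries a family $(B,L)$ of type $(1,\ldots,1,d)$, and $\psi_f$ defines a class $v\in\NS(B)$.

\begin{proposition}\label{P:hilbert}
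Let $(B,L)$ be a member of the family over $Y_f$.
\begin{enumerate}
\item For every elliptic curve $C\subset B$ we have $t_1\leq(v\cdot C)/(L\cdot C)\leq t_h$.
\item If all roots of $f$ lie in $(0,1)$ then $B$ has no principal subvariety.
\item For a fixed abelian variety $A$, only countably many points of $Y_f$ have $\Hom(A,B)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): The Hermitian forms of $v-t_1L$ and $t_hL-v$ are positive semi-definite.

(2): Both $v$ and $L-v$ are ample. On a non-zero abelian subvariety, expanding the top self-intersection of $L$ gives $\chi(L)\geq\chi(v)+\chi(L-v)\geq2$.

(3): The totally real field $K_f$ acts on each isotypic factor of $B$, so the dimension of that factor is divisible by $h$. Hence $B$ is isotypic. If $\Hom(A,B)\neq0$ then $B$ is isogenous to a power of a simple factor of $A$. There are countably many such points on $Y_f$.
\end{proof}

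\begin{example}\label{E:quadratic}
For $d\geq5$, take $f=dx^2-dx+1$. Its discriminant $(d-2)^2-4$ is positive and not a square, and its roots lie in $(0,1)$. From $\chi(xL-v)=f(x)$ we get $v\cdot L=d$.

No member of this family is a product. Indeed, suppose that $B=C_1\times C_2$ with $L\cdot C_i=k_i$. Then $k_1,k_2$ are coprime with product $d$, and
\[k_1k_2=v\cdot L=k_2(v\cdot C_1)+k_1(v\cdot C_2).\]
So $k_1$ divides $v\cdot C_1$. As $v$ is ample, the right hand side exceeds $k_1k_2$, a contradiction.
\end{example}

\begin{example}\label{E:cubic}
For odd $d\geq13$, take
\[f=x(x-1)\Big(dx-\frac{d-1}{2}\Big)+2x-1.\]
Its values at $0,\frac13,\frac12,1$ are $-1,\frac{d-12}{27},-\frac18,1$, so it has three roots in $(0,1)$. A rational root $r/r'$ in lowest terms would satisfy $r\mid f(0)$ and $(r'-r)\mid f(1)$, so it would be $\frac12$. Hence $f$ is irreducible.
\end{example}

\section{Complete curves in the complement of $\sH$}\label{S:pencil}

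We begin with the small degrees, where a modular form constrains the complete curves.

\begin{proposition}\label{P:small}
For $d=2,3,4$, every complete curve in $\sA_{1,d}$ meets $\sH$. For $d=5$, a complete curve that misses $\sH$ is contained in $\sH(1,5)$.
\end{proposition}

\begin{proof}
We use the weak Jacobi forms $\phi_{0,d}$ of weight $0$ and index $d$ from \cite{GN}:
\[\begin{aligned}
\phi_{0,1}&=(\zeta+10+\zeta^{-1})+q(10\zeta^2+\cdots)+\cdots,&
\phi_{0,2}&=(\zeta+4+\zeta^{-1})+q(\zeta^3+\cdots)+\cdots,\\
\phi_{0,3}&=(\zeta+2+\zeta^{-1})+q(-2\zeta^3+\cdots)+\cdots,&
\phi_{0,4}&=(\zeta+1+\zeta^{-1})+q(-\zeta^4+\cdots)+\cdots.
\end{aligned}\]
In the coefficient of $q$ we only show the highest power of $\zeta$.

For $d\leq4$, the conditions $0<b\leq d$ and $b^2>4da$ force $a=0$. So for $d=2,3,4$ the form $F_{\phi_{0,d}}$ has positive weight and its divisor is supported on $\sH$. These are the forms $\Delta_2,\Delta_1,\Delta_{1/2}$ of \cite{GN}. The first statement follows, because the Hodge line bundle is ample.

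For $d=5$, the only additional pair is $(a,b)=(1,5)$. We have
\[\phi=\phi_{0,1}\phi_{0,4}-\phi_{0,2}\phi_{0,3}=(5\zeta+2+5\zeta^{-1})+q(-\zeta^5+\cdots)+\cdots.\]
Hence $1/F_\phi$ has weight $-1$. Away from $\sH$ it is holomorphic, with zero locus $\sH(1,5)$. A holomorphic form of negative weight vanishes identically on any complete curve.
\end{proof}

From $d=6$ on, the surface $\sH$ lies in a fibre of a pencil. Let $Y$ be a connected fine moduli space of $(1,d)$-polarized surfaces with a sufficiently divisible level structure. Let $\overline{Y}$ be its Baily--Borel compactification and let $\sH_Y\subset Y$ be the inverse image of $\sH$.

\begin{proposition}\label{P:function}
For $d\geq6$ there is a non-constant rational function $F$ on $Y$ with the following properties.
\begin{enumerate}
\item At every point of $\sH_Y$, the function $F$ is regular and takes the value $1$.
\item Each component of the polar divisor of $F$ parametrizes surfaces with multiplication by a real quadratic field.
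\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that the statement holds for a divisor $d_0$ of $d$. The level structure lets us choose an isogeny $(B,L)\to(B_0,L_0)$ over $Y$ such that $L$ is the pull-back of a polarization $L_0$ of type $(1,d_0)$. An elliptic curve of degree $1$ on $B$ maps to one of degree $1$ on $B_0$. So we can pull back the function for $d_0$. It therefore suffices to treat the primes $d\geq7$ and $d\in\{6,8,9,10,15,25\}$.

We look for a non-zero weak Jacobi form $\phi$ of weight $0$ and index $d$, with integer coefficients, such that
\begin{equation}\label{E:conditions}
c(0,b)=0\text{ for all }b,\qquad c(a,b)\geq0\text{ if }0<b\leq d\text{ and }b^2-4da\text{ is a positive square.}
\end{equation}
Let $\phi_{-2,1}=(\zeta-2+\zeta^{-1})+\cdots$ be the weak Jacobi form of weight $-2$ and index $1$; see \cite{EZ}. The $\lfloor d/2\rfloor-2$ forms
\[\Delta\,E_4^{\,j}\,\phi_{-2,1}^{\,6+2j}\,\phi_{0,1}^{\,d-6-2j},\qquad 0\leq2j\leq d-6,\]
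have integer coefficients and satisfy the first condition. They are linearly independent, since they vanish to different orders at $z=0$.

For $a\geq1$, the pairs in the second condition are given by $b=x+y$ and $da=xy$, where $0<x<y$ and $x+y\leq d$. For prime $d$ there are none. For $d=8,9,10,15,25$ they are as follows.
\[
\def\arraystretch{1.2}
\begin{array}{c|l|c}
d&(x,y)&\lfloor d/2\rfloor-2\\
\hline
8&(2,4)&2\\
9&(3,6)&2\\
10&(2,5),(4,5)&3\\
15&(3,5),(3,10),(5,6),(5,9)&5\\
25&(5,10),(5,15),(5,20),(10,15)&10
\end{array}
\]
In each row there are more forms than pairs, so some non-zero integral combination has $c(a,b)=0$ for all the pairs. For $d=6$ the only pair is $(a,b)=(1,5)$, and $\phi=-\Delta\phi_{-2,1}^6$ has $c(1,5)=12$. So \eqref{E:conditions} can be met in all cases.

The form $F_\phi$ has weight $0$. Let $F$ be a positive power of it with trivial character. It is non-constant, because $F_\phi=1-\phi s^d+\cdots$. Property (2) follows from \eqref{E:conditions}.

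The divisor of $F$ is supported on surfaces $\sH(a,b)$ with $a\geq1$ and $0<b\leq d$. On such a surface
\[v^2=2a,\qquad v\cdot L=b,\qquad (L-v)^2=2(d-b+a),\qquad (L-v)\cdot L=2d-b\]
are all positive. So $v$ and $L-v$ are ample, and there is no curve of degree $1$. Hence the divisor of $F$ is disjoint from $\sH$.

Finally, $\phi(\tau,0)$ is a modular form of weight $0$ without constant term, so it is zero. Thus $\sum_bc(a,b)=0$ for every $a$, and the product in Theorem~\ref{T:borcherds} equals $1$ for $\zeta=1$. By analytic continuation, $F=1$ on $\sH$.
\end{proof}

\begin{corollary}\label{C:moving}
Let $d\geq6$ and let $E$ be an elliptic curve. Let $W$ be a closed subset of $Y\setminus\sH_Y$ whose members all satisfy $\Hom(E,B)\neq0$. Then a general point of $Y$ lies on a complete curve in $Y\setminus(\sH_Y\cup W)$.
\end{corollary}

\begin{proof}
The surfaces with $\Hom(E,B)\neq0$ lie on countably many curves, so $\dim W\leq1$. Let $W'\subset\overline Y$ be the union of the boundary and the closure of $W$. Let $P\subset\overline Y$ be the closure of the polar divisor of $F$.

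The set $P$ is a union of images of compactified Hilbert modular surfaces. So it meets the boundary in a finite set, and it meets $W$ only where $B$ is isogenous to $E^2$. Hence $P\cap W'$ is finite. Since $\overline Y$ is normal and its boundary has codimension $2$, the function $F$ is regular outside $P$.

For $c\in\CC$, let $S_c\subset\overline Y$ be the closure of the surface $F=c$. Each curve in $W'$ lies in $S_c$ for at most one value of $c$. So for all but finitely many $c$, the surface $S_c$ is disjoint from $\sH_Y$ and meets $W'$ in a finite set. Through any other point of $S_c$ there is a hypersurface section that misses this finite set.
\end{proof}

\section{Complete families in genus $3$}\label{S:genus3}

\subsection{Proof of Theorem~\ref{T:genus3}}
Consider a complete curve in $\sD_3(d)$. The elliptic factor is constant, so the complementary surfaces trace out a complete curve in $\sA_{1,d}$. This curve misses $\sH$, because a Jacobian is not a product. Proposition~\ref{P:small} now gives (1) and the statement about real multiplication in (2).

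For the existence in (2), take $f=5x^2-5x+1$. Glue $E$, with its polarization of degree $5$, to the family over $Y_f$. By Lemma~\ref{L:product} and Proposition~\ref{P:hilbert}(2), the result can be a product only where $\Hom(E,B)\neq0$. By Proposition~\ref{P:hilbert}(3), the products form a countable closed subset of $Y_f$, hence a finite one. We take a complete curve in $Y_f$ that misses this set and apply Lemma~\ref{L:torelli}.

For (3), glue $E$ to the family over $Y$. Every point of $\sD_3(d)_E$ arises from one of the finitely many choices of gluing isomorphism. For each choice, let $W\subset Y\setminus\sH_Y$ be the locus where the glued variety is a product. By Lemma~\ref{L:product}, its members satisfy $\Hom(E,B)\neq0$. Corollary~\ref{C:moving} gives a complete curve through a general point of $Y$ on which no product occurs. Its image in $\sA_3$ consists of Jacobians. \qed

\begin{remark}
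In case (3), a curve through a very general point has generic complement $B$ with $\End(B)=\ZZ$. So real multiplication is forced for $d=5$ only.
\end{remark}

\section{Complete families in genus $4$}\label{S:genus4}

\subsection{Proof of Theorem~\ref{T:elliptic}}
Let $d\geq13$ be odd and take $f$ as in Example~\ref{E:cubic}. We glue $E$ to the family of type $(1,1,d)$ over the threefold $Y_f$. As in Section~\ref{S:genus3}, only finitely many points give a product. Hence $Y_f$ contains a complete surface without products, and Lemma~\ref{L:torelli} applies.

For $d=2m$ with $m\geq2$ we use the construction of \cite{GDH}. Glue $E$ along its $m$-torsion to a non-isogenous elliptic curve. By Lemma~\ref{L:product} we obtain the Jacobian of a genus $2$ curve $C$, with an optimal map $\pi\colon C\to E$ of degree $m$. For a non-zero $t\in E$, the equation $\pi(x)-\pi(y)=t$ defines a complete curve in $C\times C$ that misses the diagonal. A finite cover of it carries a family of double covers $X\to C$ branched over $x$ and $y$. This family is non-isotrivial by the theorem of de Franchis. The map $\Jac(C)\to\Jac(X)$ is injective and doubles the polarization, so $E$ has degree $2m$ in $\Jac(X)$.

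For $d=2$, a complete family would consist of double covers of a constant elliptic curve $E$, branched over six distinct points. After a finite base change, their differences define maps from a complete curve to the affine curve $E\setminus\{0\}$. These maps are constant, so the family is isotrivial. \qed

\subsection{Gluing two complete curves of surfaces}
If $\Hom(A,B)\neq0$ then Lemma~\ref{L:product} gives no information. The next lemma lets us avoid the products among such pairs.

\begin{lemma}\label{L:two_curves}
Let $f$ be quadratic with leading coefficient $k$, and equip the surfaces $A$ over $Y_f$ with the polarization $mL$. Let $C$ be an irreducible complete curve carrying a non-isotrivial family of surfaces $B$ of type $(m,mk)$. Fix a gluing morphism $\Phi\colon Y_f\times C\to\sA_4$. Suppose that
\begin{enumerate}
\item a very general $B$ is simple and $K_f$ does not embed in $\End(B)\otimes\QQ$, and
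\item $\Phi(A,B)$ is not a product when $\Hom(A,B)=0$.
\end{enumerate}
Then $\sD_4(m,mk)$ contains a complete curve.
\end{lemma}

\begin{proof}
By (1), only countably many points of $C$ have $\Hom(A,B)\neq0$ for some $A$. By Proposition~\ref{P:hilbert}(3), for each of them there are only countably many such $A$. So by (2), the products form a finite subset of $Y_f\times C$. Choose a complete curve $C'\subset Y_f$ that misses its projection, and apply Lemma~\ref{L:torelli} to $C'\times C$.
\end{proof}

For $k\leq4$, both complete curves necessarily contain products. In that case we use a congruence to prevent the gluing from matching up their factors.

\begin{proposition}\label{P:congruence}
Let $m\geq2$ and $1\leq k\leq4$. Let $f,f'\in\ZZ[x]$ be quadratic polynomials with leading coefficient $k$ that define distinct real quadratic fields. Suppose that $f\equiv f'\pmod m$, and that no integer between the roots of $f$ is congruent modulo $m$ to an integer between the roots of $f'$. Then $\sD_4(m,mk)$ contains a complete curve.
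\end{proposition}

\begin{proof}
The families $A$ over $Y_f$ and $B$ over $Y_{f'}$ are built on the same lattice $(\Lambda,\psi)$, and $\psi_f\equiv\psi_{f'}\pmod m$. The involution $\sigma(u,w)=(u,-w)$ of $\Lambda$ changes the sign of all three forms. It induces an antisymplectic isomorphism between the kernels of the polarizations $m\psi$, and we glue along it.

Suppose that $\Hom(A,B)=0$ and that the glued variety is a product. Since $m\geq2$, there are no principal subvarieties in $A$ or $B$. So the factors $A_i,B_i$ of Lemma~\ref{L:product} are all elliptic curves. The $\psi$-degrees of $A_1,A_2$ are coprime with product $k\leq4$, so we may assume that $A_1$ has $\psi$-degree $1$. By Lemma~\ref{L:product}(2) the same holds for $B_1$, and $\sigma$ maps $A_1[m]$ onto $B_1[m]$.

On $H_1(A_1,\ZZ)$ we have $\psi_f=a\psi$ and on $H_1(B_1,\ZZ)$ we have $\psi_{f'}=a'\psi$, for integers $a,a'$. These two lattices are unimodular for $\psi$ and correspond under $\sigma$ modulo $m$. Hence $a\equiv a'\pmod m$. By Proposition~\ref{P:hilbert}(1), this contradicts our assumption.

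So condition (2) of Lemma~\ref{L:two_curves} holds. To obtain condition (1), take a complete curve $C\subset Y_{f'}$ through a point with $\End(B)\otimes\QQ=K_{f'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:surfaces}(1) and (2)}
Write the type as $(m,mk)$. First let $k\geq5$, with $m\geq2$ or $k\geq6$. There is a complete curve $C$ of surfaces $B$ of type $(m,mk)$ without principal subvarieties, passing through a point with $\End(B)=\ZZ$. For $m=1$ this follows from Corollary~\ref{C:moving}. For $m\geq2$ any complete curve through such a point will do. With $f=kx^2-kx+1$, no member of the family over $Y_f$ is a product, by Example~\ref{E:quadratic}. Lemmas~\ref{L:product} and~\ref{L:two_curves} now give the result.

Next let $k\leq4$. Put $c=2$ if $k=2$ and $c=1$ otherwise. For $j=1,2$, set
\[f=kx^2+x-c,\qquad f_j=kx^2-(m-1)x+jm-c.\]
Then $f_j\equiv f\pmod m$. The discriminant $D$ of $f$ is one of the primes $5,13,17$. That of $f_j$ is
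\[D_j=(m-1-2kj)^2-4k(kj^2+j-c),\]
which is positive and not a square for large $m$. The roots of $f$ lie in $(-2,1)$, and those of $f_j$ then lie in $(0,m-1)$. So Proposition~\ref{P:congruence} applies unless $D_1=Du^2$ and $D_2=Dw^2$ for positive integers $u,w$. In that case the integer $u-w$ equals $(\sqrt{D_1}-\sqrt{D_2})/\sqrt D$. As $m\to\infty$, this tends to the irrational number $2k/\sqrt D$. Hence there are only finitely many exceptions.

For $k=1$ we make this explicit. We have $D=5$ and
\[D_1=(m-3)^2-4,\qquad D_2=(m-5)^2-20.\]
For $7\leq m\leq20$ and $m\neq10$, the number $D_1$ is neither a square nor five times a square. For $m\geq21$, both $D_j$ are positive non-squares. An exception would have $5(u^2-w^2)=4m$, so $u-w$ would be even and positive. This is impossible, because $\sqrt{D_1}-\sqrt{D_2}<(m-3)-(m-6)<2\sqrt5$.

For $m=10$ we take $f=x^2+2x-1$ and $f'=x^2-8x+9$. The fields are $\QQ(\sqrt2)$ and $\QQ(\sqrt7)$. The integers between the roots are $-2,-1,0$ and $2,\ldots,6$ respectively, so Proposition~\ref{P:congruence} applies. This proves (1).

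For (2), note that $\sD_4(1,1)$ is empty. On a complete curve in $\sD_4(1,d)$ with $2\leq d\leq4$, both surfaces avoid $\sH$. By Proposition~\ref{P:small} both are constant, and hence so is the Jacobian. \qed

\subsection{Proof of Theorem~\ref{T:surfaces}(3)}
We first recall why $\sA_2$ contains no complete surface. The products form the zero locus of a modular form, so a complete surface would meet that locus in a complete curve. But the locus is affine. The other moduli spaces of polarized abelian surfaces are related to $\sA_2$ by finite correspondences, so they contain no complete surface either.

Suppose that $Z\subset\sM_4$ is an irreducible complete surface along which the Jacobians contain an abelian surface. By Section~\ref{S:gluing}, over a smooth projective surface $S$ that maps onto $Z$, the Jacobian is glued from two families of surfaces with level structure. The images of $S$ in the two fine moduli spaces have dimension at most $1$. Since $\dim Z=2$, both images are curves. Let $C_1,C_2$ be their normalizations. Then $S\to C_1\times C_2$ is surjective, so the finite gluing morphism $\Phi\colon C_1\times C_2\to\sA_4$ has image $Z$.

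The hyperelliptic locus is affine and closed in $\sM_4$. Its inverse image $\Sigma\subset C_1\times C_2$ is therefore finite. With level $3$ structures, the Torelli map is an \'etale double cover of its image away from the hyperelliptic locus \cite{OS}. Hence $\Phi$ is induced by a family of smooth curves over a finite \'etale cover of $(C_1\times C_2)\setminus\Sigma$.

Removing $\Sigma$ does not change the fundamental group. A subgroup of finite index in $\pi_1(C_1)\times\pi_1(C_2)$ contains a product of subgroups of finite index. So, after replacing $C_1,C_2$ by finite \'etale covers, we may assume that the family of curves exists over $(C_1\times C_2)\setminus\Sigma$.

For all but finitely many $b\in C_2$, we now have a non-isotrivial family of smooth genus $4$ curves over $C_1\times\{b\}$. By the theorem of Parshin and Arakelov \cite{Parshin,Arakelov}, a fixed complete curve carries only finitely many such families. Thus $\Phi(C_1\times C_2)$ has dimension $1$, which contradicts the finiteness of $\Phi$. \qed

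\end{document}
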